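\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\begin{document}

\title[A short proof of the generalized Zeno effect]{A short proof of the generalized quantum Zeno effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"obus and Wolf proved a quantum Zeno effect for time-dependent master equations that are frequently interrupted by a quantum operation with a spectral gap. We derive their theorem from one integral identity and Gr\"onwall's inequality. The proof needs no perturbation theory of spectral projections, no Chernoff-type lemma, no series expansion and no reduction to constant generators or projective measurements. It requires only continuous time dependence and gives an explicit error bound of the optimal order $1/n$, where $n$ is the number of interruptions.
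\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A quantum system that is measured often enough stays in the subspace singled out by the measurement. This is the quantum Zeno effect \cite{MS}. M\"obus and Wolf \cite{MW} showed that it persists for a master equation $\partial_t\rho(t)=\cL_t\big(\rho(t)\big)$ with bounded, Lipschitz continuous generators, and for a general quantum operation $M$ as the measurement. A spectral condition makes the powers of $M$ converge to a projection $P$, and the limiting evolution is generated by $P\cL_tP$.

In this paper we give a short proof of their theorem. Let $W(t)$ be the interrupted evolution up to time $t$, and let $N(t)$ count the interruptions so far. Then $W$ and the Zeno evolution $Z$ satisfy
\begin{align*}
W(t)&=M^{N(t)}+\int_0^t M^{N(t)-N(s)}\cL_sW(s)\,ds,\\
Z(t)&=P+\int_0^t P\cL_sZ(s)\,ds.
\end{align*}
The second equation is the first with every power of $M$ replaced by $P$. As the interruptions become more frequent, the exponents tend to infinity for $0\le s<t$. The proof consists of subtracting the two equations and applying Gr\"onwall's inequality.

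Several proofs of results of this type are known. The one in \cite{MW} perturbs the spectral projection of $M$ and applies Chernoff's $\sqrt n$-Lemma. It reaches time-dependent generators through a second, coarser partition of time and a double limit. The finite-dimensional case with constant generator is treated in \cite{BFNPY}, and a related statement for Markov chains is M\"ohle's lemma \cite{Moehle}. Barankai and Zimbor\'as \cite{BZ} allow time dependence when $M$ is the direct sum of an isometric isomorphism and a strict contraction. They first remove the contractive part and then develop a theory of ergodic means. M\"obus and Rouz\'e \cite{MR} obtain the rate $1/n$ for constant generators from a refined Chernoff lemma, combined with a counting argument or with spectral perturbation theory (see also \cite{M2}). The work \cite{M1} uses telescopic sums for projective measurements and then extends the result to evolution systems and more general operations. Most of these papers also cover situations, such as unbounded generators or further peripheral eigenvalues, that we do not consider.

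Closest to our argument is the perturbation series of Becker, Datta and Salzmann \cite[Thm.~2]{BDS}, made quantitative in \cite{Salzmann}. The idea of regarding the powers of $M$ as the unperturbed dynamics is already there. Those works take a constant generator, expand the product to all orders, and control each order as a sum over a discrete simplex. We stop after the first step and keep an exact remainder, so that there is only one term to estimate. The tools for this are classical. The identity for $W$ is the variation-of-constants formula for impulsive differential equations \cite{SP}, and comparing Volterra equations is the method of Davies' weak coupling limit \cite{Davies}. Refinements of Duhamel's formula are also used for the strong-coupling analogue of the Zeno effect \cite{BFGY}. Our contribution is the observation that these tools give the full theorem of \cite{MW} directly.

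\section{Preliminaries}\label{sec:prelim}

Let $\cT(\cH)$ be the Banach space of trace-class operators on a complex separable Hilbert space $\cH$. For linear maps on $\cT(\cH)$ we write $\norm{\cdot}$ for the operator norm induced by the trace norm. Limits, derivatives and integrals of such maps refer to this norm. A \emph{quantum operation} is a completely positive, trace-non-increasing map, and a \emph{quantum channel} is one that preserves the trace. All we need about these maps is that their norm is at most one.

Fix $\tau\geq0$ and a continuous map $[0,\tau]\ni t\mapsto\cL_t$ whose values are bounded generators of semigroups of quantum channels. Put $\ell:=\max_t\norm{\cL_t}$. A linear differential equation with bounded, continuous coefficients has a unique solution for each initial value. In particular, the \emph{propagators} $T_{[t,s]}$, $0\le s\le t\le\tau$, are defined by
\begin{equation}\label{eq:prop}
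\partial_tT_{[t,s]}=\cL_tT_{[t,s]},\qquad T_{[s,s]}=\id.
\end{equation}
They are quantum channels, since they are limits of products of the channels $e^{r\cL_t}$, $r\geq 0$.

We use \emph{Gr\"onwall's inequality} in its simplest form: if a continuous real function satisfies $v(t)\le c+\ell\int_0^tv(s)\,ds$ on $[0,\tau]$, then $v(t)\le ce^{\ell t}$. It holds because $e^{-\ell t}\big(c+\ell\int_0^tv(s)\,ds\big)$ is non-increasing.

On the quantum operation $M$ we impose the spectral condition of \cite{MW}:
\begin{equation}\label{eq:gap}
\begin{gathered}
1\in\mathrm{spec}(M)\subseteq\{1\}\cup\{z\in\mathbb{C}:|z|\le\delta\}\quad\text{for some }\delta<1,\\
\text{and the Riesz projection $P$ of $M$ at $1$ has finite rank.}
\end{gathered}
\end{equation}
Recall that $P$ commutes with $M$, and that the restrictions of $M$ to $\operatorname{ran}P$ and $\ker P$ have spectra $\{1\}$ and $\mathrm{spec}(M)\setminus\{1\}$, respectively \cite[Thm.~III.6.17]{Kato}. The condition enters only through the following well-known consequence (cf.~\cite[Prop.~3.1]{BDS}).

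\begin{lemma}\label{lem:powers}
Let $M$ be a quantum operation that satisfies Eq.~\eqref{eq:gap}, and put $a_k:=\norm{M^k-P}$. Then
\[
\kappa:=\sum_{k=0}^\infty a_k<\infty.
\]
In particular, $M^k\to P$ and $\norm{P}\le1$.
\end{lemma}

\begin{proof}
On the finite-dimensional space $\operatorname{ran}P$, the only eigenvalue of $M$ is $1$. A non-trivial Jordan block would provide vectors $x$ and $y\neq0$ with $M^kx=x+ky$ for all $k$, contradicting $\norm{M}\le1$. Hence $MP=P$ and $M^k-P=M^k(\id-P)$. On $\ker P$ the spectral radius of $M$ is at most $\delta$, so $a_k$ decays exponentially by the spectral radius formula.
\end{proof}

\section{Time-dependent case}\label{sec:dep}

Applying $M$ at $n$ equally spaced times in $[0,\tau]$ results in the evolution
\[
T_n:=MT_{[nh,(n-1)h]}\cdots MT_{[2h,h]}\,MT_{[h,0]},\qquad h:=\tau/n.
\]
We compare it with the solution $Z$ of
\begin{equation}\label{eq:Zode}
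\partial_tZ(t)=P\cL_tPZ(t),\qquad Z(0)=P.
\end{equation}
The following is the main theorem of \cite{MW} (Thm.~2 there), with Lipschitz continuity weakened to continuity and with an error bound added.

\begin{theorem}[Generalized quantum Zeno effect]\label{thm:main}
Let $[0,\tau]\ni t\mapsto\cL_t$ be a continuous family of bounded generators of semigroups of quantum channels, and let $M$ be a quantum operation that satisfies Eq.~\eqref{eq:gap}. Then for all $n\geq1$,
\begin{equation}\label{eq:main}
\norm{T_n-Z(\tau)}\le\norm{M^n-P}+\frac{2\kappa\ell\tau}{n}\,e^{\ell\tau}.
\end{equation}
Consequently $T_n\to Z(\tau)$ in norm, and $T_n(\rho_0)\to\tilde\rho(\tau)$ for every $\rho_0\in\cT(\cH)$, where $\tilde\rho(t)=Z(t)(\rho_0)$ is the solution of
\[
\partial_t\tilde\rho(t)=P\cL_tP\big(\tilde\rho(t)\big),\qquad\tilde\rho(0)=P(\rho_0).
\]
\end{theorem}

For $\tau=0$ we have $T_n=M^n$ and Eq.~\eqref{eq:main} is trivial, so let $\tau>0$. We fix $n$ and follow the interrupted evolution through all times $t\in[0,\tau]$. Put $N(t):=\lfloor t/h\rfloor$ and
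\[
W(t):=T_{[t,kh]}\,\big(MT_{[kh,(k-1)h]}\big)\cdots\big(MT_{[h,0]}\big),\qquad k=N(t),
\]
which means $W(t)=T_{[t,0]}$ if $k=0$. Then $W(0)=\id$, $W(\tau)=T_n$ and $\norm{W(t)}\le1$.

\begin{lemma}[Variation of constants]\label{lem:voc}
For all $t\in[0,\tau]$,
\begin{equation}\label{eq:W}
W(t)=M^{N(t)}+\int_0^tM^{N(t)-N(s)}\cL_sW(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Consider $F(s):=M^{N(t)-N(s)}W(s)$ on $[0,t]$. When $s$ reaches a positive multiple of $h$, the map $W(s)$ gains a factor $M$ on the left while the exponent drops by one. So $F$ is continuous. Between these times, $F'(s)=M^{N(t)-N(s)}\cL_sW(s)$ by Eq.~\eqref{eq:prop}. Hence $F(t)=F(0)+\int_0^tF'(s)\,ds$, which is Eq.~\eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Integrating Eq.~\eqref{eq:Zode} shows that $PZ(t)=Z(t)$, and therefore
\[
Z(t)=P+\int_0^tP\cL_sZ(s)\,ds.
\]
Subtracting this from Eq.~\eqref{eq:W}, we find that $D:=W-Z$ satisfies
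\begin{equation}\label{eq:D}
D(t)=\big(M^{N(t)}-P\big)+\int_0^t\big(M^{N(t)-N(s)}-P\big)\cL_sW(s)\,ds+\int_0^tP\cL_sD(s)\,ds.
\end{equation}
The function $N$ takes each of its values on an interval of length at most $h$. By Lem.~\ref{lem:powers}, this implies
\begin{equation}\label{eq:small}
\int_0^ta_{N(t)-N(s)}\,ds\le\kappa h\qquad\text{and}\qquad\int_0^ta_{N(s)}\,ds\le\kappa h.
\end{equation}
Now take norms in Eq.~\eqref{eq:D}. As $W(s)$ and $P$ are contractions, the first bound in Eq.~\eqref{eq:small} gives
\begin{equation}\label{eq:v}
\norm{D(t)}\le a_{N(t)}+v(t),\qquad\text{where}\quad v(t):=\ell\kappa h+\ell\int_0^t\norm{D(s)}ds.
\end{equation}
Inserting this inequality into the definition of $v$ and using the second bound, we get
\[
v(t)\le2\ell\kappa h+\ell\int_0^tv(s)\,ds.
\]
By Gr\"onwall's inequality, $v(\tau)\le2\ell\kappa h\,e^{\ell\tau}$. So Eq.~\eqref{eq:v} at $t=\tau$ yields Eq.~\eqref{eq:main}, whose right-hand side tends to zero by Lem.~\ref{lem:powers}.
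\end{proof}

\section{Time-independent case}\label{sec:indep}

The result for constant generators \cite[Thm.~1]{MW}, on which the original proof of Thm.~\ref{thm:main} rests, is now a special case.

\begin{corollary}[Constant generators]\label{cor:const}
Let $\cL$ be a bounded generator of a semigroup of quantum channels, and let $M$ be a quantum operation that satisfies Eq.~\eqref{eq:gap}. Then for all $t\geq0$ and $n\geq1$,
\[
\norm{\big(Me^{t\cL/n}\big)^n-e^{tP\cL P}P}\le\norm{M^n-P}+\frac{2\kappa t\norm{\cL}}{n}\,e^{t\norm{\cL}}.
\]
\end{corollary}

\begin{proof}
Apply Thm.~\ref{thm:main} with $\tau=t$. Here $T_n=(Me^{t\cL/n})^n$ and $Z(t)=e^{tP\cL P}P$.
\end{proof}

Since $\norm{M^n-P}$ decays exponentially, this recovers the rate $1/n$ of \cite{MR} in the present setting. The textbook example of the Zeno effect shows that the rate cannot be improved. On a qubit, let $\pi=|0\rangle\langle0|$, $M(\rho)=\pi\rho\pi$ and $\cL(\rho)=-i[\sigma_x,\rho]$. Then $P=M$ and $P\cL P=0$, and the error on the state $\pi$ is $1-\cos^{2n}(t/n)=t^2/n+\mathcal{O}(1/n^2)$.

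\section{Discussion}\label{sec:discussion}

We close with some variations of the argument. None of them is needed for the results above.

The proof of Thm.~\ref{thm:main} works on any Banach space, for any contraction $M$ with $\sum_k\norm{M^k-P}<\infty$. The finite rank of $P$ was used only to obtain $MP=P$ in Lem.~\ref{lem:powers}. If the propagators are not contractions, one still has $\norm{W(t)}\le e^{\ell\tau}$, and the factor $2$ in Eq.~\eqref{eq:main} becomes $1+e^{\ell\tau}$. The interruptions may also occur at arbitrary times $t_1,\dots,t_n$, where $0=t_0<t_1<\dots<t_n=\tau$. With $N(t):=\max\{k:t_k\le t\}$, the same proof gives Eq.~\eqref{eq:main} with $\tau/n$ replaced by $h:=\max_k(t_k-t_{k-1})$. General Banach spaces and unequal spacings were considered before in \cite{BZ,MW}.

In the setting of Thm.~\ref{thm:main}, the exponential factor can be removed afterwards. Put $Q:=\id-P$, so that $QM^k=M^k-P$. Then Eqs.~\eqref{eq:W} and \eqref{eq:small} give $\norm{QW(s)}\le a_{N(s)}+\ell\kappa h$. Let $U_{[t,s]}$ be the propagators generated by $P\cL_tP$. By Thm.~\ref{thm:main} on the interval $[s,\tau]$, the map $U_{[\tau,s]}P$ is a limit of contractions and hence a contraction. The path $s\mapsto U_{[\tau,s]}PW(s)$ leads from $Z(\tau)$ to $PT_n$. It is continuous because $PM=P$, and between interruptions its derivative is $U_{[\tau,s]}P\cL_sQW(s)$. Therefore
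\[
\norm{T_n-Z(\tau)}\le\norm{QW(\tau)}+\ell\int_0^\tau\norm{QW(s)}ds\le a_n+\frac{\kappa\ell\tau(2+\ell\tau)}{n}.
\]

The spectral gap can be dropped if one asks only for strong convergence. Let $\tau>0$ and suppose merely that $M^kx\to Px$ for every vector $x$, so that $P$ is again a contractive projection. Grouping the terms in Eq.~\eqref{eq:D} differently, we have
\begin{align*}
D(t)x&=r_n(t)+\int_0^tM^{N(t)-N(s)}\cL_sD(s)x\,ds,\\
r_n(t)&:=\big(M^{N(t)}-P\big)x+\int_0^t\big(M^{N(t)-N(s)}-P\big)\cL_sZ(s)x\,ds.
\end{align*}
The functions $r_n$ are uniformly bounded. Since $N(t)-N(s)\to\infty$ as $n\to\infty$ whenever $s<t$, dominated convergence shows that $r_n(t)\to0$ for every $t>0$. Gr\"onwall's inequality for $v(t):=\ell\int_0^t\norm{D(s)x}ds$, followed by dominated convergence once more, gives
\[
\norm{T_nx-Z(\tau)x}\le\norm{r_n(\tau)}+\ell e^{\ell\tau}\int_0^\tau\norm{r_n(s)}ds\longrightarrow0.
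\]
This is the strong Zeno limit of \cite[Thm.~2]{BDS}, here for time-dependent generators.

All of these estimates rely on $\ell<\infty$. For unbounded generators we refer to \cite{BDS,MR,M1}.

\end{document}
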